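# A sharp form of Moriwaki's slope inequality for non-hyperelliptic fibrations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over an algebraically closed field of characteristic zero. Let $f:X\to Y$ be a relatively minimal fibration of genus $g\ge2$ from a smooth projective surface to a smooth projective curve. Put $\lambda=\deg f_*\omega_{X/Y}$ and $\kappa=\omega_{X/Y}^2$. If $f$ is semistable, let $\delta_i$ be the number of nodes of type $i$ in its fibres, so that $12\lambda=\kappa+\sum\delta_i$.

### Known results

For semistable $f$, Moriwaki proved
$$(8g+4)\lambda\ \ge\ g\delta_0+\sum_{i=1}^{[g/2]}4i(g-i)\delta_i ,\tag{M}$$
first when each stable fibre has at most one separating node [M1], and then in general [M2]. This refines the Cornalba–Harris–Xiao inequality $\kappa\ge(4-4/g)\lambda$. It is sharp for hyperelliptic fibrations. The strongest general results I know beyond it are the following.

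* Zhang [Z] bounded $\lambda$ below by invariants of the dual graphs of the fibres, and Cinkir [C] showed that this bound implies (M). It coincides with (M) when the dual graphs of the stable fibres are trees with loops attached. Enokizono [E] extended (M) to fibrations whose relative canonical model has reduced fibres.
* Lu and Zuo [LZ] proved $\kappa\ge4\lambda$ for non-hyperelliptic fibrations of genus $g\ge16$. For semistable $f$ this reads $8\lambda\ge\sum\delta_i$, without Moriwaki's coefficients.
* For trigonal fibrations, Konno [K] proved $\kappa\ge\frac{14(g-1)}{3g+1}\lambda$. In the semistable case Stankova-Frenkel [S] proved $\frac{36(g+1)}{5g+1}\lambda\ge\sum\delta_i$.

Stronger bounds are known under additional hypotheses, such as large gonality or semistability of $f_*\omega_{X/Y}$.

### New results

Call $f$ non-hyperelliptic, or trigonal, if its general fibre is.

**Theorem A.** *Let $f$ be semistable and non-hyperelliptic of genus $g\ge7$. Then*
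$$8g\,\lambda\ \ge\ g\delta_0+\sum_{i=1}^{[g/2]}4i(g-i)\delta_i .\tag{A}$$
*If $f$ is not trigonal either, then*
$$8\lambda\ \ge\ \delta_0+4\delta_1+\sum_{i=2}^{[g/2]}\frac{4i(g-i)-11/2}{g-1}\,\delta_i .\tag{A$'$}$$

Inequality (A′) implies (A), because $4i(g-i)/g\ge40/7>11/2$ for $2\le i\le g/2$.

**Theorem B.** *Every relatively minimal non-hyperelliptic fibration of genus $g\ge7$, semistable or not, satisfies $\kappa\ge4\lambda$.*

**The constants $8g$ and $4$ are optimal for every $g\ge7$. Both (A) and Theorem B fail for each $g=3,4,5,6$.** Examples are given in §6.

Thus (A) strictly improves (M) for every non-isotrivial, non-hyperelliptic semistable fibration of genus at least 7. It also strictly improves Zhang's inequality whenever that inequality coincides with (M). I make no comparison with Zhang's inequality for arbitrary dual graphs. Theorem B lowers the Lu–Zuo threshold from 16 to its optimal value.

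**Corollary C.** *Let $f$ be semistable and non-isotrivial, with $g\ge7$. If equality holds in (M), then $f$ is hyperelliptic. If $f$ is non-hyperelliptic and $\delta_0=0$, then the canonical Gross–Schoen cycle of the generic fibre has height at least $6\lambda/(g-1)>0$.*

### Method

Moriwaki applies Bogomolov's inequality to the kernel of $H^0(K)\otimes\mathcal O\to K$, which is semistable by Paranjape and Ramanan. We iterate the kernel construction, prove that all the resulting bundles are semistable, and pass to the limit.

These iterated kernels occur in work on Koszul rings [B, PP]. Related operations on coherent systems are studied in [AK, FN]. Lemma 2.1 adapts Butler's argument in [B]. The twisting in §3.2 generalizes Moriwaki's elementary transformation. Trigonal fibrations are treated by the Hodge index theorem, following the idea of [S].

From now on $g\ge7$. A curve that is neither hyperelliptic nor trigonal then has Clifford index at least 2.

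## 2. Iterated kernel bundles

Let $C$ be a smooth curve of genus $g$ and Clifford index at least 2, with canonical bundle $K$. For a bundle $E$ put $M_E=\ker(H^0(E)\otimes\mathcal O\to E)$. We use the following theorem of Mercat [Me], in the form given in [LN, Proposition 3.5].

> If $E$ is semistable of rank $n$, with $\mu(E)\le g-1$ and $h^0(E)\ge2n$, then $h^0(E)\le\frac12\deg E$.

Define $n_{-1}=0$, $n_0=1$ and $n_{j+1}=(g-3)n_j-n_{j-1}+2$. For $j\ge0$ put
$$k_j=n_j+n_{j-1},\qquad d_j=2k_j-2,\qquad \mu_j=d_j/n_j,\qquad \nu_j=2g-2-\mu_j .$$
The recursion gives
$$\nu_j=d_{j+1}/n_j,\qquad k_{j+1}-k_j=(g-1)n_j-d_j. \tag{1}$$
By induction $n_{j-1}n_{j+1}=(n_j-1)^2$. It follows that $0=\mu_0<2=\mu_1<\mu_2<\cdots$.

Let $\epsilon<1$ be the root of $\epsilon+\epsilon^{-1}=g-3$, and put $t=1+\epsilon$. Then
$$0<\epsilon\le2-\sqrt3<0.268,\qquad t^2=(g-1)\epsilon,\qquad n_{j-1}/n_j\to\epsilon,\qquad \mu_j\to2t,\qquad \nu_j\to2t/\epsilon .$$

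Define a continuous function $\beta$ on $[0,2g-2]$ as follows. Set $\beta(\mu_j)=k_j/n_j$ and $\beta(\nu_j)=k_{j+1}/n_j$. Interpolate linearly on each $[\mu_j,\mu_{j+1}]$ and each $[\nu_{j+1},\nu_j]$. On $[2t,2t/\epsilon]$ set $\beta(\mu)=\mu/2$. Then
$$\beta(\mu)\ge\mu/2,\qquad \beta(2g-2-\mu)=\beta(\mu)+g-1-\mu .$$

For $\mu>0$ put $\sigma(\mu)=\mu/(\beta(\mu)-1)$. On $(0,2]$ we have $\sigma=2g-2$. Also $\sigma(\mu_{j+1})=\nu_j$ and $\sigma(\nu_j)=\mu_{j+1}$, and $1/\sigma$ is an affine function of $1/\mu$ on each interval of linearity of $\beta$. Hence $\sigma$ restricts to a strictly decreasing involution of $[2,2g-2]$. In particular $\beta=1+\mu/\sigma$ is strictly increasing.

**Lemma 2.1.** *Let $E$ be semistable with $M_E\ne0$. Let $S\subset M_E$ be the maximal destabilizing subbundle, and put $G=S^\vee$. Then*
$$0<\deg G\le\mu(E)\,\bigl(h^0(G)-\operatorname{rk}G\bigr).$$

*Proof.* The bundle $M_E$ lies in a trivial bundle and has no sections, so $\deg S<0$.

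Let $W\subset H^0(E)$ be minimal with $S\subset W\otimes\mathcal O$. Then $\dim W\le h^0(G)$. The kernel $N$ of $W\otimes\mathcal O\to E$ satisfies $S\subset N\subset M_E$, so $\deg N\le\mu(S)\operatorname{rk}N\le\deg S$. The image of $W\otimes\mathcal O$ in $E$ therefore has degree at least $\deg G$ and rank at most $h^0(G)-\operatorname{rk}G$. Now use the semistability of $E$. ∎

**Proposition 2.2.** *If $E$ is semistable of rank $n$ and slope $\mu\in[0,2g-2]$, then $h^0(E)\le n\beta(\mu)$.*

*Proof.* Take a counterexample of minimal rank, and put $k=h^0(E)$. By Serre duality we may assume $\mu\le g-1$. We have $\mu>0$, since $h^0\le n$ in slope zero. Mercat's theorem gives $n<k<2n$.

The subsheaf generated by $H^0(E)$ has Harder–Narasimhan slopes in $[0,\mu]$. If its rank were less than $n$, minimality would give $k\le n\beta(\mu)$. So it has rank $n$, and $M_E$ has rank $k-n<n$ and degree at least $-n\mu$.

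The bundle $G$ of Lemma 2.1 thus has rank less than $n$, and
$$\mu(G)\le n\mu/(k-n)<\sigma(\mu).$$
Since $\sigma(\mu)>2$, this gives $\sigma(\mu(G))>\sigma(\sigma(\mu))\ge\mu$. But the proposition holds for $G$, so Lemma 2.1 gives $\sigma(\mu(G))\le\mu$. This is a contradiction. ∎

**Theorem 2.3.** *Put $E_0=\mathcal O$, $G_j=K\otimes E_j^\vee$ and $E_{j+1}=M_{G_j}^\vee$. For every $j\ge0$:*

1. *$E_j$ is semistable of rank $n_j$ and degree $d_j$, and $h^0(E_j)=k_j$;*
2. *$G_j$ is globally generated, and $H^0(G_j)^\vee\to H^0(E_{j+1})$ is an isomorphism.*

*Proof.* Statement 1 is clear for $j=0$. Assume it for $j$.

By (1), $G_j$ is semistable of slope $\nu_j$, with $h^0(G_j)=k_{j+1}=n_j\beta(\nu_j)$. The subsheaf generated by its sections has Harder–Narasimhan slopes in $[0,\nu_j]$. By Proposition 2.2 and the strict monotonicity of $\beta$, this subsheaf has rank $n_j$ and slope $\nu_j$. So it equals $G_j$, and $E_{j+1}$ has the stated rank and degree.

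Suppose that $E_{j+1}$ has a semistable quotient $E$ with $\mu(E)<\mu_{j+1}$. The induced map $H^0(G_j)^\vee\otimes\mathcal O\to H^0(E)\otimes\mathcal O$ restricts to a map $G_j^\vee\to M_E$. This restriction is nonzero because $\operatorname{Hom}(E_{j+1},\mathcal O)=0$. The bundle $G$ of Lemma 2.1 therefore has slope at most $\nu_j$. Lemma 2.1 and Proposition 2.2 now give
$$\mu(E)\ge\sigma(\mu(G))\ge\sigma(\nu_j)=\mu_{j+1},$$
a contradiction. So $E_{j+1}$ is semistable.

Finally, $H^0(G_j)^\vee\to H^0(E_{j+1})$ is injective because $H^0(G_j^\vee)=0$. It is surjective by Proposition 2.2. ∎

## 3. Proof of (A′)

### 3.1. Numerical set-up

Let $U\subset\overline{\mathcal M}_g$ be the open substack of smooth curves of Clifford index at least 2. Its complement in $\mathcal M_g$ has codimension $g-4\ge3$. Fix a fibre $C$ of $f$ lying in $U$. Let $\mathcal K\subset\operatorname{Pic}(\overline{\mathcal M}_g)_{\mathbb R}$ be the closed cone spanned by the prime divisors that do not contain $[C]$. The degree on $Y$ is nonnegative on $\mathcal K$.

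Let $R$ be the usual pencil of plane cubics attached to a fixed curve of genus $g-1$. It has $(\lambda,\delta_0,\delta_1)=(1,12,-1)$, and its other boundary degrees vanish. Such pencils cover a dense subset of $\Delta_1$, so $R$ has nonnegative degree on every other prime divisor. Hence the functional
$$\ell=\deg_Y+\delta_1(f)\deg_R$$
is nonnegative on $\mathcal K$ and vanishes on $\delta_1$.

In the rest of §3, the symbols $\lambda,\kappa,\delta_i$ denote values of $\ell$. For a quantity $\phi$ depending on $i$, write
$$[\phi]=\sum_{2\le i\le g/2}\phi(i)\,\delta_i .$$
Since $R\cdot(8\lambda-\delta_0)=-4$, inequality (A′) for $f$ becomes
$$\kappa-4\lambda\ \ge\ \Bigl[\frac{4i(g-i)-11/2}{g-1}-1\Bigr].\tag{2}$$
We may assume $\ell\neq0$.

Let $\pi:\mathcal C\to\overline{\mathcal M}_g$ be the universal curve, with relative dualizing sheaf $\omega$. The stack $\mathcal C$ is smooth. At each step we may remove from the base a closed subset of codimension at least 2 disjoint from $U$. This does not affect divisor classes. In this way we may take reflexive sheaves on $\mathcal C$ that are locally free over $U$ to be locally free everywhere.

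For divisor classes on $\mathcal C$ write $D\cdot D'=\ell(\pi_*(DD'))$, and work modulo the kernel of this pairing. Let $F$ be the pullback of a class on which $\ell=1$. Put
$$\kappa_0=\frac{\kappa}{4g-4},\qquad \eta=\frac{\omega-\kappa_0F}{2g-2}.$$
Then $\eta^2=F^2=0$, $\eta\cdot F=1$ and $\eta\cdot\omega=\kappa_0$.

For $i\ge2$, let $C_i^-$ and $C_i^+$ be the components of $\pi^{-1}\Delta_i$ of fibre genus $i$ and $g-i$ respectively. Put
$$\vartheta=\frac{g-2i}{g-1},\qquad A_i=\tfrac{1-\vartheta}2\,C_i^+-\tfrac{1+\vartheta}2\,C_i^- .$$
On the fibres of $C_i^\pm$, the class $\eta$ has degree $(1\pm\vartheta)/2$ and $A_i$ has degree $\mp1$. The $A_i$ are orthogonal to $\eta$, to $F$ and to one another, and $A_i^2=-\delta_i$.

For $i=g/2$ the two components are defined only étale locally. All constructions below are symmetric in them. In that case we omit $A_i$ and take all its coefficients to be zero, consistently with $\vartheta=0$.

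Every vertical divisor lies in the span of $F$ and the $A_i$. All first Chern classes below lie in the span of these classes and $\eta$.

For a sheaf $\mathcal F$ and a real divisor class $\zeta$, put
$$s(\mathcal F)=2\ell(\pi_*\operatorname{ch}_2\mathcal F),\qquad \psi(\mathcal F,\zeta)=-s(\mathcal F)+2\zeta\cdot c_1(\mathcal F)-(\operatorname{rk}\mathcal F)\,\zeta^2 .$$
The function $\psi$ is additive in $\mathcal F$. For bundles, $\psi(\mathcal F^\vee,-\zeta)=\psi(\mathcal F,\zeta)$. A sheaf supported in codimension at least 2, away from $\pi^{-1}U$, has $\psi\le0$.

**Lemma 3.1.** *Let $\mathcal F$ be torsion-free of rank $n$, locally free over $U$, and semistable on $C$. If $c_1(\mathcal F)-n\zeta=aF+\sum x(i)A_i$, then $\psi(\mathcal F,\zeta)\ge[x^2]/n$.*

*Proof.* Passing to the double dual does not increase $\psi$, so assume that $\mathcal F$ is a bundle. Then
$$n\psi(\mathcal F,\zeta)=\ell\bigl(\pi_*(2nc_2-(n-1)c_1^2)\bigr)+[x^2].$$

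Moriwaki's relative Bogomolov inequality [M2, Theorem A] says the following. For a bundle on a flat projective family of curves over a smooth quasi-projective base, $\pi_*(2nc_2-(n-1)c_1^2)$ is weakly positive at any point where the fibre is smooth and the bundle is semistable. That is, it is a limit of effective $\mathbb Q$-divisors avoiding that point.

Apply this on a finite flat cover of $\overline{\mathcal M}_g$ by a smooth projective variety [KV]. Weak positivity extends across codimension 2 and is preserved by finite pushforward [M2, Propositions 1.4 and 1.6]. So the class lies in $\mathcal K$. ∎

### 3.2. Twisted evaluation maps

Let $\mathcal F$ be a bundle on $\mathcal C$ whose fibrewise $h^0$ is constant over $U$. Inside the rational sections of $\pi^*\pi_*\mathcal F$, form the sheaf
$$\mathcal W(\mathcal F)=\pi^*\pi_*\mathcal F+\sum_{i\ge2,\ \pm}\pi^*\pi_*\bigl(\mathcal F(-C_i^\pm)\bigr)\otimes\mathcal O(C_i^\pm).$$
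Evaluation extends to a map $\mathcal W(\mathcal F)\to\mathcal F$.

At the generic point of $\Delta_i$, the fibre of $\pi_*\mathcal F$ injects into the space of sections on the reducible curve. The two subspaces of sections vanishing on $C_i^+$ and on $C_i^-$ therefore meet in zero. Call their dimensions $h^\pm(\mathcal F)$, and put $h(\mathcal F)=h^++h^-$. In an adapted basis we have, locally on the base,
$$\mathcal W(\mathcal F)\cong\mathcal O(C_i^+)^{\oplus h^+}\oplus\mathcal O(C_i^-)^{\oplus h^-}\oplus\mathcal O^{\oplus m}.\tag{3}$$
With $v(\mathcal F)=\ell(c_1(\pi_*\mathcal F))$, it follows that
$$c_1(\mathcal W(\mathcal F))=v(\mathcal F)F+\sum_{i,\pm} h^\pm C_i^\pm,\qquad s(\mathcal W(\mathcal F))=-[h(\mathcal F)].\tag{4}$$

Start with $\mathcal E_0=\mathcal O$. Put $\mathcal G_j=\omega\otimes\mathcal E_j^\vee$ and $\mathcal W_{j+1}=\mathcal W(\mathcal G_j)$. Define $\mathcal E_{j+1}$ by
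$$0\to\mathcal E_{j+1}^\vee\to\mathcal W_{j+1}\to\mathcal I_j\to0,\tag{5}$$
where $\mathcal I_j\subset\mathcal G_j$ is the image of evaluation. The kernel is reflexive, so we may take it to be locally free. Over $U$ these sheaves restrict to the bundles of Theorem 2.3, and $\mathcal I_j=\mathcal G_j$ there.

Locally on the base, $\mathcal O(-C_i^\pm)\cong\mathcal O(C_i^\mp)$. So $\mathcal W_j^\vee$ also has the form (3). The map $\mathcal W_j^\vee\to\mathcal E_j$ therefore factors through an inclusion
$$\mathcal W_j^\vee\subset\mathcal W(\mathcal E_j),\tag{6}$$
which is an equality over $U$ by Theorem 2.3.

Let $\tau_j=\tau_j(i)$ be the length of the torsion of $R^1\pi_*\mathcal G_j$ at the generic point of $\Delta_i$.

**Lemma 3.2.** *The following inequalities hold, the last two for each $i\ge2$:*
$$2v(\mathcal G_j)+2v(\mathcal E_j)\ge s(\mathcal E_j)-\omega\cdot c_1(\mathcal E_j)+2n_j\lambda+2[\tau_j],\tag{7}$$
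$$h(\mathcal G_j)+h(\mathcal E_j)\ge(g-2)n_j+2-2\tau_j,\tag{8}$$
$$h(\mathcal G_j)\ge n_{j+1}-2\tau_j.\tag{9}$$

*Proof.* Duality gives $(R^1\pi_*\mathcal G_j)^\vee=\pi_*\mathcal E_j$. So (7) is Grothendieck–Riemann–Roch, after discarding the torsion along $\Delta_0$.

For (8), localize at the generic point of $\Delta_i$ and drop the indices. The quotient $\pi_*\mathcal G(C^-)/\pi_*\mathcal G$ has length $h^+(\mathcal G)$. Modulo torsion, the map $R^1\pi_*\mathcal G\to R^1\pi_*\mathcal G(C^-)$ is dual to the inclusion $\pi_*\mathcal E(-C^-)\subset\pi_*\mathcal E$, which has colength $k-h^-(\mathcal E)$. The long exact sequence thus gives
$$\chi\bigl(\mathcal G(C^-)|_{C^-}\bigr)=h^+(\mathcal G)+h^-(\mathcal E)-k+\tau-\tau',$$
where $\tau'\ge0$ is the torsion length of $R^1\pi_*\mathcal G(C^-)$.

Add the same identity for $C^+$. The two Euler characteristics sum to $(g-2)n-d$. Since $2k-d=2$, we obtain (8). Finally, (9) follows from (8) and $h(\mathcal E_j)\le k_j$. ∎

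### 3.3. The recursion

Put $u_j=\mu_j\vartheta/2$ and
$$\zeta_j=\mu_j\eta+\sum_i u_jA_i,\qquad \zeta_j'=\nu_{j-1}\eta-\sum_i u_jA_i .$$
The class $\zeta_j$ has degree $\mu_j/2$ on the fibres of both $C_i^+$ and $C_i^-$. Define
$$P_j=\psi(\mathcal E_j,\zeta_j),\qquad P_j'=\psi(\mathcal I_{j-1},\zeta_j'),\qquad L_j=P_j+P_j'+2[\tau_{j-1}].$$
Let $x_j$ and $x_j'$ be the coefficients of $A_i$ in $c_1(\mathcal E_j)-n_j\zeta_j$ and in $c_1(\mathcal I_{j-1})-n_{j-1}\zeta_j'$. Lemma 3.1 gives
$$P_j\ge[x_j^2]/n_j,\qquad P_j'\ge[x_j'^2]/n_{j-1},\qquad L_j\ge0.\tag{10}$$

Fix a large $j$. We omit the index $j$, and write subscripts $\pm$ for $j\pm1$. Put
$$a=\eta\cdot c_1(\mathcal E),\qquad r=\mu_+/\nu_-<1,\qquad T_\zeta(\mathcal V)=s(\mathcal V)+2\zeta\cdot c_1(\mathcal V).$$
By (5), $c_1(\mathcal I_-)=c_1(\mathcal W)+c_1(\mathcal E)$ and $s(\mathcal W)=s(\mathcal E)+s(\mathcal I_-)$. Hence
$$P+P'=2(\mu+\nu_-)\,\eta\cdot c_1(\mathcal I_-)-T_\zeta(\mathcal W)+k[u^2],\tag{11}$$
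$$P+P'=2(\mu+\nu_-)\,a-T_{\zeta'}(\mathcal W^\vee)+k[u^2].\tag{12}$$
Note that $\mu+\nu_-=\mu k/n_-=\nu_-k/n$. We now make four estimates.

**Step 1.** The divisor $c_1(\mathcal G)-c_1(\mathcal I)$ is effective and lies over the boundary. So $\eta\cdot c_1(\mathcal I)\le n\kappa_0-a$. Formula (11) for $j+1$ gives
$$P_++P_+'\le2\mu_+\frac{k_+}{n}(n\kappa_0-a)-T_{\zeta_+}(\mathcal W_+)+k_+[u_+^2].\tag{13}$$

**Step 2.** By (4), $T_{\zeta_+}(\mathcal W(\mathcal F))=2\mu_+v(\mathcal F)+(\mu_+-1)[h(\mathcal F)]$. The definitions also give
$$s(\mathcal E)=-P+2\mu a-[2ux+nu^2],\qquad \omega\cdot c_1(\mathcal E)=d\kappa_0+(2g-2)a .$$
So (7) and (8) imply
$$\begin{aligned}T_{\zeta_+}(\mathcal W_+)+T_{\zeta_+}(\mathcal W(\mathcal E))\ \ge\ &\mu_+\bigl(-P+2(\mu-g+1)a-d\kappa_0+2n\lambda-[2ux+nu^2]\bigr)\\&+\bigl[2\tau+(\mu_+-1)(g-2)n\bigr].\end{aligned}\tag{14}$$

**Step 3.** We claim that
$$T_{\zeta_+}(\mathcal W(\mathcal E))\le T_{\zeta_+}(\mathcal W^\vee)+P'.\tag{15}$$
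By (6), the divisor $Z=c_1(\mathcal W(\mathcal E))-c_1(\mathcal W^\vee)$ is effective and lies over the boundary. The claim is that $2\zeta_+\cdot Z\le P'$.

The map $\mathcal W^\vee\to\mathcal E$ is surjective wherever $\mathcal I_-$ is locally free. So $\mathcal W(\mathcal E)\to\mathcal E$ is surjective over $U$ and in codimension one. Its kernel $\mathcal N$ restricts on $C$ to the semistable bundle $G_{j-1}^\vee$. Lemma 3.1 gives
$$0\le\psi(\mathcal N,-\zeta')\le\psi(\mathcal W(\mathcal E),-\zeta')-\psi(\mathcal E,-\zeta')=P'-2\zeta'\cdot Z .$$
As $j\to\infty$, the degrees of $\zeta'-\zeta_+$ on the fibres of $C_i^-$ and $C_i^+$ tend to $2i-1-2t$ and $2(g-i)-1-2t$. Both limits are positive, because $i\ge2$ and $2t<3$. As $\delta_1=0$, it follows that $\zeta_+\cdot Z\le\zeta'\cdot Z$ for large $j$. This proves (15).

**Step 4.** We have $\zeta_+-r\zeta'=\sum(u_++ru)A_i$. The coefficient of $A_i$ in $c_1(\mathcal W)$ is $x'-x-ku$. Also $s(\mathcal W)\le-[n-2\tau_-]$ by (4) and (9). Using (12) we get
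$$\begin{aligned}T_{\zeta_+}(\mathcal W^\vee)\le\ &2\mu_+\frac kna-r(P+P')\\&+\bigl[rku^2-(1-r)(n-2\tau_-)+2(u_++ru)(x'-x-ku)\bigr].\end{aligned}\tag{16}$$

Now combine (13)–(16). By (1), the terms in $a$ cancel and $2k_++d=(2g-2)n+2$. The result is
$$L_+\le(\mu_+-r)P+(1-r)\bigl(P'+2[\tau_-]\bigr)+\mu_+\Bigl(\frac n2(\kappa-4\lambda)+2\kappa_0\Bigr)+[\Theta],\tag{17}$$
where
$$\Theta=k_+u_+^2+(rk+\mu_+n)u^2+2\mu_+ux+2(u_++ru)(x'-x-ku)-\bigl((\mu_+-1)(g-2)+1-r\bigr)n .$$

### 3.4. The limit

As $j\to\infty$ we have $r\to\epsilon$, $u\to t\vartheta$, $k/n\to t$ and $k_+/n\to t/\epsilon$. View $\Theta$ as an affine function of $x$ and $x'$. The coefficients of $x$ and $x'$ both tend to $2t^2\vartheta$. The constant term, divided by $n$, tends to
$$t^3\vartheta^2(\epsilon^{-1}-\epsilon)-t(g-2)-2-\epsilon^2 .$$

Put $\alpha=n_+/n-\mu_++r$ and $\alpha'=n_+/n-1+r$. Their limits, $\epsilon^{-1}-2-\epsilon$ and $g-4$, are positive. By (10), the first two terms on the right of (17) sum to at most
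$$\frac{n_+}{n}L-\Bigl[\frac{\alpha x^2}{n}+\frac{\alpha'x'^2}{n_-}\Bigr].$$
Insert this into (17), maximize over $x$ and $x'$, and divide by $n_+$. This gives
$$\frac{L_{j+1}}{n_{j+1}}\le\frac{L_j}{n_j}+\epsilon t\bigl(\kappa-4\lambda-[c]\bigr)+o(1),$$
where
$$c=g-2+\frac{2+\epsilon^2}{t}-t^2\vartheta^2\Bigl(\epsilon^{-1}-\epsilon+\frac{t}{\epsilon^{-1}-2-\epsilon}+\frac{\epsilon t}{g-4}\Bigr).$$
Since $L_j\ge0$ for all $j$, we conclude that $\kappa-4\lambda\ge[c]$.

It remains to estimate $c$. The identities $t^2=(g-1)\epsilon$ and $\epsilon(g-4)=1-\epsilon+\epsilon^2$ give
$$(g-1)(c+1)=4i(g-i)-3-\epsilon+\epsilon^2-\epsilon^3(g-2i)^2\Bigl(\frac{3+\epsilon}{1-2\epsilon-\epsilon^2}+\frac{1+\epsilon}{1-\epsilon+\epsilon^2}\Bigr).$$
For $\epsilon<0.268$, the last factor is less than $8.34+1.58<10$. For $2\le i\le g/2$,
$$\epsilon^3(g-2i)^2\le\epsilon(1-\epsilon+\epsilon^2)^2\le\epsilon(1-\epsilon+\epsilon^2)<0.216 .$$
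Hence $(g-1)(c+1)>4i(g-i)-11/2$. This proves (2), and so (A′). ∎

## 4. Proof of (A) for trigonal fibrations

Inequality (A) is unaffected by finite base change. After such a change, the trigonal map extends to an admissible triple cover $\phi:X'\to S$. Here $S\to Y$ is the stable genus-zero family marked by the branch sections $\sigma_p$, and $X'$ is a nodal model of $X$.

Let $R_p\subset X'$ be the ramification section over $\sigma_p$, with ramification index $r_p+1\in\{2,3\}$. Put $R=\sum r_pR_p$, $B=\sum r_p\sigma_p$ and $b=\sum r_p=2g+4$.

A node $e$ of a fibre of $S$ has a thickness $l_e$. It divides the fibre into two sides, on which $B$ has degrees $j_e\ge2$ and $b-j_e\ge2$. A node of $X'$ over $e$ with ramification index $m$ has thickness $l_e/m$.

Put $\Psi_r=-\sum_{r_p=r}\sigma_p^2$. We have
$$\omega_{X'/Y}=\phi^*\omega_{S/Y}+R,\qquad R_p^2=\frac{\sigma_p^2}{r_p+1},\qquad \omega_{S/Y}^2=-\sum l_e .$$
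Hence
$$\omega_{X'/Y}^2=-3\sum l_e+\tfrac32\Psi_1+\tfrac83\Psi_2 .\tag{18}$$
For $p\ne q$, the number $-\sigma_p^2-\sigma_q^2$ is the total thickness of the nodes separating the two sections. Summing with weights $r_pr_q$ gives
$$(b-1)\Psi_1+2(b-2)\Psi_2=\sum l_e\,j_e(b-j_e).\tag{19}$$

The divisor $N=R-\frac13\phi^*B$ has fibre degree zero, and $N^2=-\Psi_1/6$. Choose a vertical $\mathbb Q$-divisor $V$ such that $N+V$ is orthogonal to all fibre components. At a node of $X'$, let the *current* $I$ be the difference of the two coefficients of $V$, divided by the thickness. Up to sign, the total current out of a subcurve is the degree of $N$ on it. The Hodge index theorem gives $N^2\le V^2$, that is,
$$\Psi_1/6\ \ge\ \sum_e l_e\sum_{\text{nodes over }e}I^2/m .\tag{20}$$

Eliminate $\Psi_2$ from (18) using (19). The remaining coefficient of $\Psi_1/6$ is $(g-3)/(g+1)$. Noether's formula and (20) then give $12\lambda\ge\sum l_eH_e$, where
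$$H_e=\sum\frac1m-3+\frac{2j(b-j)}{3(g+1)}+\frac{g-3}{g+1}\sum\frac{I^2}{m}.$$
Here $j=j_e$, and the sums run over the nodes above $e$.

Give a node of $X'$ weight $1$ if it is non-separating. Give it weight $4i(g-i)/g$ if it separates genera $i$ and $g-i$, where $0\le i\le g$. Let $D_e=\sum(\text{weight})/m$. It suffices to prove $H_e\ge\frac32D_e$ for every $e$.

Call a side of $e$ *split* if its preimage is disconnected. The preimage of a split side of branch degree $j$ consists of a connected double cover and a single sheet of genus zero. The degrees of $N$ on them are $j/3$ and $-j/3$. So the node on the single sheet carries current $j/3$, and the other nodes together carry the opposite current. Their indices sum to 2, so by Cauchy–Schwarz $\sum I^2/m\ge j^2/9+j^2/18=j^2/6$. The last two terms of $H_e$ then sum to at least
$$\frac{j\,\bigl(8g+16+(g-7)j\bigr)}{6(g+1)}\ \ge\ \frac32j .\tag{21}$$

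There are six cases, according to the ramification over $e$.

1. **Type $(3)$.** The single node is separating, and $j=2i+2$. Then $H_e\ge\frac{8i(g-i)}{3(g+1)}\ge\frac{2i(g-i)}g=\frac32D_e$.

2. **Type $(2,1)$, no side split.** Here $3\le j\le b-3$ and $D_e=\frac32$. So $H_e\ge\frac52-\frac2{g+1}\ge\frac94$.

3. **Type $(2,1)$, one side split.** Both sides cannot be split, because the fibre is connected. On the split side $j=2i+1$, where $i$ is the genus of the double cover. Then $D_e=2i(g-i)/g\le2i$, while (21) gives $H_e\ge3i$.

4. **Type $(1,1,1)$, no side split.** Riemann–Hurwitz gives $4\le j\le b-4$, and $D_e=3$. So $H_e\ge\frac{16g}{3(g+1)}\ge\frac92$.

5. **Type $(1,1,1)$, exactly one side split.** Here $D_e=2$, and (21) gives $H_e\ge3$.

6. **Type $(1,1,1)$, both sides split.** Two nodes cut off the single sheets, and they carry currents $j/3$ and $(b-j)/3$. The third node is separating, so $D_e\le g$. We have $\sum I^2\ge b^2/18$ and $j(b-j)\ge4(g+1)$. Hence $H_e\ge\frac83+\frac{(g+2)^2}9\ge\frac32g$.

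This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Write $\omega=\omega_{X/Y}$. It has nonnegative degree on every fibre component. We use Bogomolov's inequality in the following form [M1, Theorem 2.2.1]: a torsion-free sheaf of rank $n$ on $X$ that is semistable on the geometric generic fibre satisfies $2nc_2\ge(n-1)c_1^2$.

**Clifford index at least 2.** Run the argument of §3 on $X\to Y$ itself, with $\ell=\deg$ and $\mathcal W(\mathcal F)=f^*f_*\mathcal F$. Omit the classes $A_i$ and all bracketed terms.

Lemma 3.1 becomes $\psi(\mathcal F,\zeta)\ge0$ whenever $c_1(\mathcal F)-n\zeta$ is vertical. This follows from Bogomolov's inequality and Zariski's lemma. Steps 1 and 3 need only that $\eta$ is nonnegative on effective vertical divisors and that $\nu_-\ge\mu_+$. Step 2 is Riemann–Roch, and Step 4 is an identity. So (17) gives
$$0\le\frac{L_{j+1}}{n_{j+1}}\le\frac{L_j}{n_j}+\epsilon t(\kappa-4\lambda)+o(1).$$
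Hence $\kappa\ge4\lambda$.

**Trigonal, $g\ge9$.** Konno's bound $\kappa\ge\frac{14(g-1)}{3g+1}\lambda$ [K] suffices.

**Trigonal, $g=7,8$.** The trigonal line bundle $A$ is unique, so by Tsen's theorem it is defined over the function field of $Y$. By Castelnuovo's bound, the generic fibre has no $g^2_5$ and no $g^3_7$. Hence each of $L=2A$ and $L=K-2A$ is globally generated, with $\deg L=2h^0(L)$.

The bundle $M_L^\vee$ has rank at most 3 and slope at most 3. A quotient bundle of rank $m\le2$ is globally generated and has no trivial summand. Its determinant therefore has at least $m+1$ sections, and so has degree at least $3m$. Thus $M_L$ is semistable.

For a line bundle $\mathcal L$ on $X$ extending $L$, define its *moving part* to be the reflexive hull of the image of $f^*f_*\mathcal L\to\mathcal L$. If $\mathcal L$ equals its moving part, Bogomolov's inequality for the kernel gives
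$$\mathcal L^2\ge4\deg f_*\mathcal L.\tag{22}$$

We use additive notation. Take an extension $\mathcal L_0$ of $2A$ that equals its moving part. Let $\mathcal L_1$ be the moving part of $\omega-\mathcal L_0$, and let $\mathcal L_2\supset\mathcal L_0$ be the moving part of $\omega-\mathcal L_1$. Then $f_*(\omega-\mathcal L_1)=f_*\mathcal L_2$. Also $f_*(\omega-\mathcal L_2)=f_*\mathcal L_1$, because $\mathcal L_1\subset\omega-\mathcal L_2\subset\omega-\mathcal L_0$.

Riemann–Roch and duality give, for $p=1,2$,
$$2\deg f_*\mathcal L_1+2\deg f_*\mathcal L_2\ge\mathcal L_p^2-\mathcal L_p\cdot\omega+2\lambda .$$
Add these two inequalities and use (22). This gives $4\lambda\le(\mathcal L_1+\mathcal L_2)\cdot\omega$. The right side is at most $\kappa$, since $\omega-\mathcal L_1-\mathcal L_2$ is effective and vertical. ∎

## 6. Sharpness and the corollary

**Equality for every $g\ge7$.** Let $E$ be an elliptic curve, and let $L$ be a line bundle on $E\times\mathbb P^1$ of bidegree $(g-1,1)$. Let $X$ be the double cover branched along a general member of $|2L|$, fibred over $\mathbb P^1$. The singular fibres are irreducible and nodal. The general fibre is bielliptic, hence non-hyperelliptic by the Castelnuovo–Severi inequality.

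We have $f_*\omega=\mathcal O\oplus\mathcal O(1)^{g-1}$ and $\kappa=2L^2=4(g-1)$. So $\kappa=4\lambda$ and $\delta_0=8\lambda$. Equality holds in (A), (A′) and Theorem B.

**Failure for $3\le g\le6$.** It suffices to give semistable non-hyperelliptic families with $\delta_0>8\lambda$. For $g=3,4,5$, take general pencils of the following curves.

| $g$ | curves | $\lambda$ | $\delta_0$ |
|---|---|---|---|
| 3 | plane quartics | 3 | 27 |
| 4 | curves of type $(3,3)$ on a quadric | 4 | 34 |
| 5 | plane quintics with one fixed node | 5 | 41 |

For $g=6$, take the curves $y^3+p(x)y+q(x)=0$ in $\mathbb P(1,3,7)$, with $\deg p\le4$ and $q$ monic of degree 7. Let the coefficient of each non-leading monomial $x^ay^b$ be a general section of $\mathcal O_{\mathbb P^1}(21-3a-7b)$. The singular fibres are then irreducible with one node.

The discriminant is the product of 12 critical values, each of weight 21, so $\delta_0=252$. The forms $x^ay^b\,dx/(3y^2+p)$ with $3a+7b\le10$ span summands of $f_*\omega$ of degrees $11,8,5,4,2,1$. Thus $\lambda=31$ and $\delta_0>8\lambda$.

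**Proof of Corollary C.** A non-isotrivial fibration has $\lambda>0$, so the first assertion follows from (A).

Now suppose $\delta_0=0$, and put $\Sigma=\sum4i(g-i)\delta_i$. Zhang [Z] shows that the height of the canonical Gross–Schoen cycle is $\frac{2g+1}{2g-2}\omega_a^2-\sum_y\varphi_y$. Here $\omega_a$ is the admissible dualizing sheaf and $\varphi_y$ is his invariant of the fibre over $y$. For fibres of compact type, $\omega_a^2=12\lambda-\Sigma/g$ and $\sum_y\varphi_y=\Sigma/(2g)$. By (A), the height is therefore
$$\frac{3\bigl((8g+4)\lambda-\Sigma\bigr)}{2g-2}\ \ge\ \frac{6\lambda}{g-1}.\qquad∎$$
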